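\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Sio}{\Sigma^\omega}
\newcommand{\Gao}{\Gamma^\omega}
\newcommand{\rBCL}{\mbox{{\bf r}-${\bf BCL}(1)_\omega$}}
\newcommand{\CFL}{{\bf CFL}_\omega}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}

\title{Wadge degrees of context free $\om$-languages:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Finkel proved that real time $1$-counter B\"uchi automata and B\"uchi Turing
machines accept $\om$-languages of the same Wadge degrees, and therefore of
the same Borel ranks. We give a short proof of this theorem. A single coding
lets one counter simulate an arbitrary $2$-counter automaton directly in real
time. An elementary game argument then shows that the coding preserves the
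Wadge degree, except possibly for Boolean combinations of open sets, whose
degrees are those of regular $\om$-languages. The proof uses neither
determinacy nor the structure theory of the Wadge hierarchy, and it applies to
every effective analytic set, Borel or not.
\end{abstract}

\noindent{\small{\bf Keywords:} counter automata; context free
$\om$-languages; effective analytic sets; Wadge games; Wadge degrees; Borel
ranks.}

\section{Introduction}

The topological complexity of the $\om$-languages accepted by a class of
machines is measured by their Borel ranks and, more finely, by their Wadge
degrees. Regular $\om$-languages are all ${\bf\Delta}^0_3$-sets, and Wagner
determined their degrees \cite{Wagner79}. At the other end, non deterministic
Turing machines accept the whole class $\Si^1_1$ of effective analytic sets
\cite{CG78,Staiger97}. Lescow and Thomas asked where the intermediate models
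lie \cite{LT94}. After constructing context free $\om$-languages of all finite
Borel ranks, and non Borel ones \cite{Fin01,Fin03}, Finkel gave the answer in
\cite{Fin06}: one counter, used in real time, already yields all the Wadge
degrees of $\Si^1_1$.

His proof starts from a $2$-counter automaton with $\lambda$-transitions and
applies three successive codings. The first leads to a real time $8$-counter
automaton. For this the pending input is kept in a queue, the queue is
simulated by two stacks and these by four counters, and the running time of the
simulation is estimated. The second coding leads to one counter, and the third
removes the $\lambda$-transitions which the second has created. The
preservation of degrees is then deduced from Borel determinacy, the theorem on
the degree of a sum of sets, and the decomposition of self dual sets. Later
work \cite{Fin09,Fin13,FS21} builds on this construction, and we know of no
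simpler published proof.

We prove the theorem from the same starting point, with two changes.

\begin{itemize}
\item \emph{The input is looked up instead of being stored.} The counter holds
$N=2^{c_1}3^{c_2}5^n$, where $c_1,c_2$ are the simulated counters and $n$ is
the number of letters already consumed. The input $x$ is coded by a sequence of
blocks, each of which carries the letter $x(n+1)$ at position $N$. By counting
down, the automaton arrives at the very letter it needs. So there is no queue,
no time estimate and no intermediate automaton, and the simulation is in real
time from the outset.

\item \emph{The degree is preserved for a direct reason.} Unless $L$ is a
Boolean combination of open sets, the sets reducible to $L$ are closed under
union with open sets. We show this by giving a strategy in the Wadge game. Self
dual sets and non Borel sets need no separate treatment.
\end{itemize}

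Several ingredients are borrowed. Coding counters by prime powers goes back to
Minsky \cite{Minsky67}. From \cite{Fin06} we take the idea of carrying such a
number across blocks of known lengths, the idea of accepting every word which
is not a code, and the use of regular $\om$-languages for the lowest degrees.
The facts on these degrees are classical \cite{Wadge83,Wagner79}, and we
reprove what we need. The closure property above is known for non self dual
classes under determinacy, see \cite{AHN07} and \cite[Section 12]{CMM20}, and
it replaces the equivalence $L\equiv_W\emptyset+L$ of \cite{Fin06}.

Sections \ref{sec:aut} and \ref{sec:wadge} fix the notation. The simulation is
given in Section \ref{sec:sim}, and the theorem is proved in Section
\ref{sec:main}.

\section{Counter automata}\label{sec:aut}

Alphabets are finite and non empty. We write $\lambda$ for the empty word,
$|u|$ for the length of $u$, $x(i)$ for the $i$-th letter of $x$ (with
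$i\geq1$), and $A^-$ for the complement of a set $A\subseteq\Sio$ in $\Sio$.

\begin{definition}
A \emph{$k$-counter B\"uchi automaton} over $\Si$ has a finite set of states,
an initial state, a set $F$ of accepting states, and finitely many transitions
\[(q,a,e_1,\dots,e_k,q',j_1,\dots,j_k),\]
where $a\in\Si\cup\{\lambda\}$, $e_i\in\{0,1\}$, $j_i\in\{-1,0,1\}$, and
$j_i\neq-1$ if $e_i=0$. Such a transition applies in state $q$ when the
counters equal to zero are exactly those with $e_i=0$. It reads $a$, adds $j_i$
to the $i$-th counter and enters $q'$.

An $\om$-word $x$ is accepted if some run, starting in the initial state with
all counters zero, reads the whole of $x$ and enters $F$ infinitely often. The
set of accepted words is denoted by $L(\Aa)$ for an automaton $\Aa$. The
automaton is \emph{real time} if no transition has $a=\lambda$.
\end{definition}

As in \cite{Fin06}, $\rBCL$ is the class of $\om$-languages of real time
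$1$-counter B\"uchi automata, and $\CFL$ is that of B\"uchi pushdown automata.
The class $\rBCL$ contains the regular $\om$-languages and is closed under
finite union. Moreover $\rBCL\subseteq\CFL\subseteq\Si^1_1$.

Our starting point is the following classical fact, which is also that of
\cite{Fin06}. The first equivalence is in \cite{CG78,Staiger97}. The second is
the textbook simulation of a Turing machine by two counters
\cite{Minsky67,HU79}; see also \cite[Section 2]{Fin13}.

\begin{theorem}\label{classical}
An $\om$-language is in $\Si^1_1$ iff it is accepted by a non deterministic
Turing machine with a B\"uchi or Muller condition, iff it is accepted by a
$2$-counter B\"uchi automaton, $\lambda$-transitions being allowed.
\end{theorem}

\section{Wadge reducibility}\label{sec:wadge}

Sets of $\om$-words carry the Cantor topology; we refer to \cite{Kechris95} for
the Borel classes. For $A\subseteq X^\om$ and $u\in X^\star$ we put
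$A_u=\{x\in X^\om\mid ux\in A\}$.

\begin{definition}[Wadge \cite{Wadge83}]
For $A\subseteq X^\om$ and $B\subseteq Y^\om$, we write $A\leq_W B$ if
$A=f^{-1}(B)$ for a continuous $f:X^\om\to Y^\om$, and $A\equiv_W B$ if
$A\leq_W B$ and $B\leq_W A$. The classes of $\equiv_W$ are the \emph{Wadge
degrees}. The \emph{Wadge hierarchy} of a class of $\om$-languages is the set
of degrees of its members, ordered by $\leq_W$.
\end{definition}

We describe reductions by the Wadge game $W(A,B)$. Player 1 writes a word
$x\in X^\om$ letter by letter. Before each of his letters, Player 2 writes a
finite word over $Y$, possibly empty. She wins if her words form an infinite
word $y$ and $x\in A\Leftrightarrow y\in B$.

Player 2 has a winning strategy iff $A\leq_W B$. Indeed a winning strategy
defines a continuous reduction, and given a reduction $f$ she can write each
letter of $f(x)$ once it is determined. In particular, if Player 1 has written
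$u$, Player 2 has written $v$, and $A_u\leq_W B_v$, then she wins by playing a
winning strategy of $W(A_u,B_v)$ from then on. We say that she
\emph{switches}.

We call a set \emph{elementary} if it is a finite Boolean combination of open
sets. Elementary sets are closed under Boolean operations and under continuous
preimages.

\section{Real time simulation with one counter}\label{sec:sim}

This section proves the following proposition, with $\Ga=\Si\cup\{\#\}$ for a
new letter $\#$.

\begin{proposition}\label{prop}
There are a closed set $C\subseteq\Gao$ and continuous maps $h:\Sio\to C$ and
$g:\Gao\to\Sio$ such that $g\circ h$ is the identity and, for every
$L\subseteq\Sio$ in $\Si^1_1$, the set $g^{-1}(L)\cup C^-$ is in $\rBCL$.
\end{proposition}

A \emph{code} is a word $z=\#w_1\#w_2\#w_3\cdots$ whose \emph{blocks}
$w_i\in\Si^\star$ satisfy, for all $i\geq1$,
\begin{align}
|w_i|&=30^i,\label{c1}\\
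w_{i+1}(pN)&=w_i(N)\qquad\text{for } p\in\{1,2,3\}\text{ and }
1\leq N\leq 30^i.\label{c2}
\end{align}
Let $C$ be the set of codes. It is closed, since (\ref{c1}) fixes the positions
of $\#$ and each instance of (\ref{c2}) compares two fixed positions.

For $x\in\Sio$, let $h(x)$ be the code with $w_i(N)=x(n+1)$, where $5^n$ is the
greatest power of $5$ dividing $N$. For a code $z$, define $g(z)$ by
$g(z)(n+1)=w_{n+1}(5^n)$, $n\geq0$. We extend $g$ to $\Gao$ by reading the same
positions of an arbitrary word and replacing $\#$ by a fixed letter of $\Si$.
Both maps are continuous, and $g(h(x))=x$.

By (\ref{c2}) with $p=1$, the blocks of a code $z$ are prefixes of one
$\om$-word $y$. By (\ref{c2}) with $p=2,3$, this word satisfies
$y(2N)=y(3N)=y(N)$ for all $N$. Hence, for $x=g(z)$,
\begin{equation}\label{lookup}
w_i(2^{c_1}3^{c_2}5^n)=x(n+1)\qquad\text{whenever }
2^{c_1}3^{c_2}5^n\leq30^i.
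\end{equation}

\begin{lemma}\label{errors}
The set $C^-$ is in $\rBCL$.
\end{lemma}

\begin{proof}
A word $z$ is not a code iff one of the following holds, where
$u,u',v\in\Si^\star$ and $a,b\in\Si$:
\begin{enumerate}
\item[(i)] $z\notin\#\Si^{30}\#(\Si^\star\#)^\om$;
\item[(ii)] $z$ has a factor $\#u\#v\#$ with $|v|\neq30|u|$;
\item[(iii)] $z$ has a factor $\#uau'\#vb$ with $a\neq b$ and $|vb|=p|ua|$ for
some $p\in\{1,2,3\}$.
\end{enumerate}
Condition (i) is regular. For (ii), an automaton guesses the factor, increments
its counter along $u$, and decrements it after every $30$ letters of $v$. It
enters an accepting sink if the counter reaches zero before the end of $v$, or
is still positive there. For (iii), it guesses the factor and $p$, increments
along $ua$ and remembers $a$. After the next $\#$ it decrements after every $p$
letters, and it enters an accepting sink if the letter on which the counter
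reaches zero differs from $a$. These automata are real time. \qed
\end{proof}

\begin{lemma}\label{simulation}
For every $2$-counter B\"uchi automaton $\Aa$ over $\Si$ there is a real time
$1$-counter B\"uchi automaton $\Bb$ over $\Ga$ which accepts a code $z$ iff
$\Aa$ accepts $g(z)$.
\end{lemma}

\begin{proof}
Let $z$ be a code and $x=g(z)$. When $\Aa$ has read $n$ letters of $x$ and its
counters are $c_1,c_2$, we represent these three numbers by
$N=2^{c_1}3^{c_2}5^n$. A transition $(q,a,e_1,e_2,q',j_1,j_2)$ changes $N$ into
$30N/d$, where
\[d=2^{1-j_1}\,3^{1-j_2}\,5^{1-|a|}\]
is a positive integer depending only on the transition. Since $N=1$ initially,
$N\leq30^t$ after $t$ transitions.

The automaton $\Bb$ keeps the state of $\Aa$ in its finite control. It sets its
counter to $1$ on the first $\#$, and leaves it unchanged on the other letters
$\#$. In round $t=1,2,\dots$ it reads $w_{2t-1}$ and $w_{2t}$ and simulates the
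$t$-th transition of a run of $\Aa$. These blocks have lengths $m=30^{2t-1}$
and $30m$, and the round starts with the counter at the current value
$N\leq30^{t-1}<m$. There are four phases.
\begin{enumerate}
\item On $w_{2t-1}$, it decrements at each letter until the counter is zero.
This takes $N$ letters, which it counts modulo $6$, so it knows which of
$c_1,c_2$ are zero. By (\ref{lookup}), the last of these letters is $x(n+1)$.
It can therefore choose a transition of $\Aa$ which applies to the current
configuration and reads $\lambda$ or $x(n+1)$. If there is none, it blocks. Let
$d$ be the integer attached to the chosen transition.
\item It increments at each remaining letter of $w_{2t-1}$. The counter is now
$m-N$.
\item On $w_{2t}$, it decrements after every $30$ letters until the counter is
zero. This takes $30(m-N)$ letters, so $30N$ letters of the block remain.
\item It increments after every $d$ of the remaining letters. The counter ends
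at $30N/d$, which is the new value of $N$.
\end{enumerate}
Each move reads one letter and changes the counter by at most $1$. The end of a
phase is recognized at the next letter, by a zero test or because this letter
is $\#$. Thus $\Bb$ is real time.

By induction on $t$, the sequences of transitions which $\Bb$ can choose on $z$
are exactly the runs of $\Aa$ along $x$. Such a run is accepting iff infinitely
many of its transitions read a letter and infinitely many enter $F$. So we let
$\Bb$ pass through an accepting state at the end of a round whenever, since it
last did so, it has simulated a transition of each of these two kinds. \qed
\end{proof}

\noindent{\it End of Proof of Proposition \ref{prop}.} By Theorem
\ref{classical}, $L=L(\Aa)$ for a $2$-counter B\"uchi automaton $\Aa$. The
automaton $\Bb$ of Lemma \ref{simulation} satisfies
$L(\Bb)\cap C=g^{-1}(L)\cap C$. Hence $g^{-1}(L)\cup C^-=L(\Bb)\cup C^-$, which
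is in $\rBCL$ by Lemma \ref{errors}. \qed

\section{Wadge degrees of $\om$-languages in $\rBCL$}\label{sec:main}

We can now turn to Finkel's theorem.

\begin{theorem}\label{main}
Every $\om$-language in $\Si^1_1$ is Wadge equivalent to an $\om$-language in
$\rBCL$. Consequently every class $\mathcal{C}$ with
$\rBCL\subseteq\mathcal{C}\subseteq\Si^1_1$, and in particular $\CFL$, has the
same Wadge hierarchy as $\Si^1_1$.
\end{theorem}

What remains is to control the effect of the open set $C^-$ in Proposition
\ref{prop}. We first prove two classical lemmas on elementary sets. For
$n\geq0$, let $R_n$ be the set of $x\in\{0,1\}^\om$ such that
$\min(n,|x|_1)$ is odd, where $|x|_1\leq\om$ is the number of letters $1$ in
$x$. These sets are regular and elementary, and
\[R_0=\emptyset,\qquad R_{n+1}=0^\star1R_n^-,\qquad
R_{n+1}^-=\{0^\om\}\cup0^\star1R_n.\]

\begin{lemma}\label{compare}
For every $n$ and every set $A\subseteq X^\om$, we have $R_n\leq_W A$ or
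$A\leq_W R_n^-$. Equivalently, by complementation, for every $A$ we have
$R_n^-\leq_W A$ or $A\leq_W R_n$.
\end{lemma}

\begin{proof}
For $n=0$ a constant map gives $R_0\leq_W A$ if $A\neq X^\om$, and
$A\leq_W R_0^-$ if $A=X^\om$. Assume the lemma for $n$.

Suppose that some $y\notin A$ has $R_n^-\leq_W A_v$ for all its prefixes $v$.
In $W(R_{n+1},A)$, Player 2 writes $y$ letter by letter, and switches if Player
1 writes a $1$. This strategy wins, so $R_{n+1}\leq_W A$.

Otherwise, by the induction hypothesis, every word outside $A$ has a prefix $u$
with $A_u\leq_W R_n$. In $W(A,R_{n+1}^-)$, Player 2 writes letters $0$ until
Player 1 has written a word $u$ with $A_u\leq_W R_n$; then she writes $1$ and
switches. If this never happens, his word is in $A$ and hers is
$0^\om\in R_{n+1}^-$. So $A\leq_W R_{n+1}^-$. \qed
\end{proof}

\begin{lemma}\label{elementary}
Let $A\subseteq X^\om$ be elementary. Then
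\begin{enumerate}
\item[(a)] $A\leq_W B$ for every set $B$ which is not elementary;
\item[(b)] $A$ is Wadge equivalent to a regular $\om$-language.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be a Boolean combination of open sets $U_1,\dots,U_k$. From a prefix
$u$ of $x$, Player 2 guesses whether $x\in A$ by assuming that $x\in U_i$ iff
$uX^\om\subseteq U_i$. Her guess changes at most $k$ times and is eventually
correct. At each turn she writes $0$ or $1$, so that she has written an odd
number of letters $1$ iff her guess is ``yes''. She uses at most $k+1$ letters
$1$, hence $A\leq_W R_{k+1}$.

(a) As $B$ is not elementary, $B\not\leq_W R_{k+1}^-$. So
$A\leq_W R_{k+1}\leq_W B$ by Lemma \ref{compare}.

(b) Let $n$ be least such that $A\leq_W R_n$ or $A\leq_W R_n^-$. If $A$ is
equivalent to $R_n$ or to $R_n^-$, we are done. Otherwise Lemma \ref{compare}
shows that each of these two inequalities implies the other. So there are
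reductions $f$ of $A$ to $R_n$ and $f'$ of $A$ to $R_n^-$. Here $n\geq1$, since
$A$ cannot be both $\emptyset$ and $X^\om$. We show that $A$ is equivalent to
the regular set
\[S=0R_{n-1}^-\cup1R_{n-1}.\]
By the minimality of $n$ and Lemma \ref{compare}, both $R_{n-1}^-$ and
$R_{n-1}$ reduce to $A$, hence $S\leq_W A$. Conversely, $f(x)$ and $f'(x)$ are
never both $0^\om$, as this would give $x\notin A$ and $x\in A$. In $W(A,S)$,
Player 2 waits until a letter $1$ appears in one of them. She writes $0$ if it
is in $f(x)$ and $1$ otherwise, and then copies what follows the first $1$ in
that word. This gives $A\leq_W S$. \qed
\end{proof}

The next lemma shows that, for all other sets, adding an open set does no harm.

\begin{lemma}\label{absorb}
Let $L\subseteq\Sio$ be a set which is not elementary, let $g:\Gao\to\Sio$ be
continuous, and let $U\subseteq\Gao$ be open. Then $M=g^{-1}(L)\cup U$
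satisfies $M\leq_W L$.
\end{lemma}

\begin{proof}
Consider a turn of Player 2 in $W(M,L)$, when Player 1 has written $u$ and she
has written $v$. Until she switches, she maintains the following property,
which holds at the start:
\[g(u\Gao)\subseteq v\Sio\quad\text{and}\quad L_v\text{ is not elementary.}\]
If $M_u$ is elementary, then $M_u\leq_W L_v$ by Lemma \ref{elementary}(a), so
she switches and wins. Otherwise she writes a letter $a$ with
$g(u\Gao)\subseteq va\Sio$ if there is one, and nothing if there is none. This
preserves the property. Indeed $M_u$ is the union of the open set $U_u$ and of
a continuous preimage of $L_{va}$, so $L_{va}$ cannot be elementary.

Suppose that she never switches, and let $z$ be the word of Player 1. By the
continuity of $g$, she writes the whole of $g(z)$. Moreover $z\notin U$, since
otherwise some prefix $u$ of $z$ would have $M_u=\Gao$, which is elementary.
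Thus $z\in M$ iff $g(z)\in L$, and she wins in this case too. \qed
\end{proof}

\noindent{\it End of Proof of Theorem \ref{main}.} Let $L\subseteq\Sio$ be in
$\Si^1_1$. If $L$ is elementary, Lemma \ref{elementary}(b) gives an equivalent
regular $\om$-language, which is in $\rBCL$. Otherwise take the set
$M=g^{-1}(L)\cup C^-$ of Proposition \ref{prop}, which is in $\rBCL$. Since $h$
takes its values in $C$ and $g\circ h$ is the identity, $L=h^{-1}(M)$. So
$L\leq_W M$, and $M\leq_W L$ by Lemma \ref{absorb}. \qed

\medskip
The results of \cite{Fin06} on the Borel hierarchy follow. Below,
$\om_1^{\mathrm{CK}}$ is the least non recursive ordinal, and
$\gamma^1_2>\om_1^{\mathrm{CK}}$ is the ordinal of Kechris, Marker and Sami
\cite{KMS89}.

\begin{corollary}
Let $\rBCL\subseteq\mathcal{C}\subseteq\Si^1_1$.
\begin{enumerate}
\item[(a)] The classes $\mathcal{C}$ and $\Si^1_1$ have the same Borel
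hierarchy.
\item[(b)] The Borel ranks of the Borel sets in $\mathcal{C}$ have supremum
$\gamma^1_2$.
\item[(c)] If $1\leq\alpha<\om_1^{\mathrm{CK}}$, then $\mathcal{C}$ contains a
${\bf\Si}^0_\alpha$-complete set and a ${\bf\Pi}^0_\alpha$-complete set.
\end{enumerate}
\end{corollary}

\begin{proof}
Wadge equivalent sets belong to the same Borel classes and are complete for the
same ones, so (a) follows from Theorem \ref{main}. It also follows that (b) and
(c) need only be known for $\mathcal{C}=\Si^1_1$. In that case (b) is proved in
\cite{KMS89}, and (c) is witnessed by the usual universal sets, which are
$\Delta^1_1$ for recursive $\alpha$; see \cite{Mos80} and
\cite[Section 3]{Fin06}. \qed
\end{proof}

\begin{remark}
The argument of \cite{Fin06} is written for Borel sets, and non Borel sets are
dealt with there under the hypothesis of analytic determinacy. We have never
assumed $L$ to be Borel, so Theorem \ref{main} holds in {\bf ZFC} for all of
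$\Si^1_1$.
\end{remark}

\section{Concluding remarks}

The coding $C,g,h$ depends only on the alphabet, and the automaton for
$g^{-1}(L)\cup C^-$ is obtained effectively from a $2$-counter automaton for
$L$. Elementary sets do have to be treated apart: for $L=\emptyset$ the
construction returns the non empty open set $C^-$.

Lemmas \ref{compare}, \ref{elementary} and \ref{absorb} involve no counter
automata. They show that a class has all the Wadge degrees of $\Si^1_1$ as soon
as it contains the regular $\om$-languages and satisfies Proposition \ref{prop}
for some coding. This criterion may be of use for other models of machines.

\begin{thebibliography}{99}

\bibitem{AHN07} A. Andretta, G. Hjorth and I. Neeman. Effective cardinals of
boldface pointclasses. \emph{J. Math. Log.} 7 (2007), 35--82.

\bibitem{CMM20} R. Carroy, A. Medini and S. M\"uller. Every zero-dimensional
homogeneous space is strongly homogeneous under determinacy. \emph{J. Math.
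Log.} 20 (2020). arXiv:1806.00332.

\bibitem{CG78} R. S. Cohen and A. Y. Gold. $\om$-computations on Turing
machines. \emph{Theoret. Comput. Sci.} 6 (1978), 1--23.

\bibitem{Fin01} O. Finkel. Topological properties of omega context free
languages. \emph{Theoret. Comput. Sci.} 262 (2001), 669--697.

\bibitem{Fin03} O. Finkel. Borel hierarchy and omega context free languages.
\emph{Theoret. Comput. Sci.} 290 (2003), 1385--1405.

\bibitem{Fin06} O. Finkel. Borel ranks and Wadge degrees of context free
$\om$-languages. \emph{Math. Structures Comput. Sci.} 16 (2006), 813--840.
arXiv:0712.1359.

\bibitem{Fin09} O. Finkel. The complexity of infinite computations in models of
set theory. \emph{Log. Methods Comput. Sci.} 5(4:4) (2009). arXiv:0910.1268.

\bibitem{Fin13} O. Finkel. The determinacy of context-free games. \emph{J.
Symbolic Logic} 78 (2013), 1115--1134. arXiv:1312.3412.

\bibitem{FS21} O. Finkel and M. Skrzypczak. On the expressive power of
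non-deterministic and unambiguous Petri nets over infinite words. \emph{Fund.
Inform.} 183 (2021). arXiv:2107.04025.

\bibitem{HU79} J. E. Hopcroft and J. D. Ullman. \emph{Introduction to Automata
Theory, Languages, and Computation}. Addison-Wesley, 1979.

\bibitem{Kechris95} A. S. Kechris. \emph{Classical Descriptive Set Theory}.
Springer, 1995.

\bibitem{KMS89} A. S. Kechris, D. Marker and R. L. Sami. $\Pi^1_1$ Borel sets.
\emph{J. Symbolic Logic} 54 (1989), 915--920.

\bibitem{LT94} H. Lescow and W. Thomas. Logical specifications of infinite
computations. In \emph{A Decade of Concurrency}, LNCS 803, Springer, 1994,
583--621.

\bibitem{Minsky67} M. L. Minsky. \emph{Computation: Finite and Infinite
Machines}. Prentice-Hall, 1967.

\bibitem{Mos80} Y. N. Moschovakis. \emph{Descriptive Set Theory}.
North-Holland, 1980.

\bibitem{Staiger97} L. Staiger. $\om$-languages. In \emph{Handbook of Formal
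Languages}, Vol.~3, Springer, 1997, 339--387.

\bibitem{Wadge83} W. W. Wadge. \emph{Reducibility and Determinateness on the
Baire Space}. PhD thesis, University of California, Berkeley, 1983.

\bibitem{Wagner79} K. Wagner. On $\om$-regular sets. \emph{Inform. and Control}
43 (1979), 123--177.

\end{thebibliography}

\end{document}
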